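\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\D}{\Delta}
\newcommand{\defbox}[2]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{{\bf #1}\\[3pt] #2}}\par\medskip}

\title{\bf Asymptotic freedom of extremal solutions\\ to 1D crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh, Paulos and Suchel conjectured that extremal solutions of the 1D crossing equation become generalized free fields in the UV. We prove this for every external dimension, for solutions with all but finitely many OPE coefficients positive. Dimensions and OPE coefficients converge operator by operator at a power law rate, and we find the leading coefficient when a relevant operator is exchanged. We first show that the spectrum of any such correlator, extremal or not, is quantized by an exact S-matrix. Either its phase grows without bound or the correlator is asymptotically free. We then show that in the first case no nonzero functional has double zeros on the spectrum. Finally, every solution that saturates an OPE or gap bound with finitely many inputs has an exact extremal functional, and is therefore asymptotically free.
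\end{abstract}

\tableofcontents

\section{Introduction}

A 1d correlator that saturates a bootstrap bound looks nothing like a typical one. Numerically, its OPE contains a single tower of operators, which sit at the double zeros of a functional \cite{EP,PZ}. What does this tower do at high energies? Ghosh, Paulos and Suchel \cite{GPS} conjectured that it always approaches the tower of a generalized free boson or fermion. They named this property asymptotic freedom and built their hybrid bootstrap on it. Their support for it was numerical and perturbative, and it left room for anomalous dimensions of order one that never settle down.

Several nearby facts are known. Tauberian theorems fix the OPE density on average \cite{QR,MZ}, and the free functionals bound it in windows of fixed width \cite{MP}, but neither locates individual operators. Ref.~\cite{GPSZ} argues that the spectrum concentrates at the free values if one assumes a fast enough decay of the double discontinuity in the Regge limit. Her\v cek and Levine \cite{HL} prove that OPE maximizers exist and that there are functionals arbitrarily close to optimal. These results do not determine the spectrum of a maximizer.

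Here we prove asymptotic freedom, with no assumption on the Regge limit and no small parameter. The proof rests on two statements. The first is about solutions: a unitary spectrum is either asymptotically free, or it contains an unbounded excess of operators over a free tower. The second is about functionals: they cannot have enough zeros to accommodate such an excess.

We borrow several ideas. Extremal spectra were related to CDD factors in the flat space limit in \cite{CHP,GPS}, and our S-matrix is an exact version of theirs. We build it from a contour integral in the spirit of Lorentzian inversion \cite{Maz}, followed by the Cayley transform familiar from \cite{dB}. Canonical products over a spectrum were used for bulk locality in \cite{LP}, and our convex weight comes from Carleman's method for unique continuation. The result as a whole is a relative of the Carleson--Jacobs theorem on best analytic approximation \cite{CJ}.

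The paper is laid out in four steps.
\begin{itemize}
\item Section 2 gives the definitions and states the theorems.
\item Section 3 constructs the S-matrix and derives the alternative for solutions.
\item Section 4 bounds the number of zeros of a functional.
\item Section 5 applies the result to optimal solutions of bootstrap problems.
\end{itemize}
Two asymptotic estimates are proved in the appendices.

\section{Extremal solutions to crossing}

\subsection{Solutions and functionals}

Throughout, $p:=2\D_\phi>0$ and
\begin{equation}
G_\D(z)=z^{\D-p}\,{}_2F_1(\D,\D,2\D,z),\qquad F_\D(z)=G_\D(z)-G_\D(1-z).
\end{equation}
By a \emph{solution} we mean data with $0<\D_0<\D_1<\dots\to\infty$ and real $a_n\ne0$, all but finitely many positive, such that $\sum|a_n|G_{\D_n}(z)$ converges on $(0,1)$ and
\begin{equation}
F_0+\sum_{n\ge0}a_nF_{\D_n}=0 .
\end{equation}
The generalized free boson and fermion have $\D_n=p+2n$ and $p+1+2n$ respectively, with coefficients
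\begin{equation}
a^{\tt gff}_\D=\frac{2\,\Gamma(\D)^2\,\Gamma(\D+p-1)}{\Gamma(p)^2\,\Gamma(2\D-1)\,\Gamma(\D-p+1)} .
\end{equation}

Ref.~\cite{GPS} does not fix a space of functionals, so we choose a large one. Let $\mathcal R$ be the plane cut along $(-\infty,0]$ and $[1,\infty)$, and put $\mathsf d(z)=\min(|z|,|1-z|)$. For $0<\eta<\min(p/2,1)$ and an integer $m\ge0$, let $\cH$ be the Banach space of holomorphic functions on $\mathcal R$ with finite norm
\begin{equation}
\|H\|=\max_{j\le m}\ \sup_{\mathcal R}\ \frac{\mathsf d^{\,j}\,|H^{(j)}|}{\mathsf d^{\,\eta-p}+\mathsf d^{-\eta}} .
\end{equation}
It contains $G_\D$ for $\Re\D>\eta$, with holomorphic dependence on $\D$.

\defbox{Functional}{A \emph{functional} is a bounded linear form $\omega$ on the crossing antisymmetric elements of $\cH$, for some $\eta$ and $m$. We write $\omega(\D)=\omega[F_\D]$.}

This includes all derivative functionals and the contour functionals of \cite{MP}.

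\defbox{Extremal solution}{A solution is \emph{extremal} if there is a functional with $\omega(\D)\not\equiv0$ and $\omega(\D_n)=\partial_\D\omega(\D_n)=0$ for all but finitely many $n$.}

This asks for much less than \cite{GPS}, where one has a finite set $\tt S$ and a whole double-zero basis. The single element $\alpha_0$ of that basis already serves as $\omega$.

\subsection{Results}

\begin{theorem}[Asymptotic freedom]\label{main}
For every extremal solution there is an integer $\kappa$ such that, for all $0<\delta<\min(2,2\D_0)$,
\begin{equation}\label{AF}
\gamma_n:=\D_n-(p+\kappa+2n)=O(n^{-\delta}),\qquad \frac{a_n}{a^{\tt gff}_{\D_n}}=1+O(n^{-\delta}).
\end{equation}
If $\D_0<1$, then in addition
\begin{equation}\label{lead}
\lim_{n\to\infty}\D_n^{2\D_0}\,\gamma_n=-\frac{a_0}{\pi}\,\frac{\Gamma(p)^2}{\Gamma(p-\D_0)^2}\,\tan\frac{\pi\D_0}2 .
\end{equation}
\end{theorem}

Even $\kappa$ is the boson and odd $\kappa$ the fermion. Equation \eqref{lead} confirms the coefficient predicted from functional asymptotics in \cite{GPS,GPSZ}. The theorem follows from the next two.

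\begin{theorem}\label{dich}
For any solution let $N(\D)$ count the $\D_n\le\D$. Then
\[
N(\D')-N(\D)\ge\tfrac12(\D'-\D)-C\qquad(\D'>\D>0).
\]
Moreover, either $N(\D)-\D/2\to+\infty$, or the conclusions of Theorem \ref{main} hold.
\end{theorem}

\begin{theorem}\label{zeros}
Let $\nu(x)$ count some of the real zeros of $\omega(\D)$ up to $x$, each at most as often as its multiplicity. If $\nu(x)-x\to+\infty$ and $\nu(y)-\nu(x)\ge y-x-C$ for $y>x>0$, then $\omega(\D)\equiv0$.
\end{theorem}

Indeed, for an extremal solution we may take $\nu=2N+O(1)$. Theorem \ref{zeros} then excludes the first alternative of Theorem \ref{dich}, which proves Theorem \ref{main}.

\subsection{Convenient coordinates}

We write $\la=\D-\frac12=re^{i\theta}$, and $C,c$ for positive constants that may change from line to line. We use the Phragm\'en--Lindel\"of principle (PL) and other classical facts from \cite{Boas}.

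Set $z=1/\cosh^2(t/2)$. Then $\mathcal R$ becomes the half-strip $\Sigma=\{\Re t>0,\ |\Im t|<\pi\}$, and $z=0,1,\infty$ go to $t=+\infty,0,\pm i\pi$. We represent $H(z)$ by $g(t)=z^pH(z)$. With $d(t)=\min(1,|t|,|t\pm i\pi|)$ put
\begin{equation}
\|g\|_{a,b,m}=\max_{j\le m}\ \sup_\Sigma\ d^{\,a+j}e^{b\Re t}|g^{(j)}| .
\end{equation}
The norm of $\cH$ is equivalent to $\|g\|_{2p-2\eta,\eta,m}$. Crossing acts as
\begin{equation}\label{J}
Jg(t)=\frac{g(t')}{\sinh^{2p}(t/2)},\qquad t'=-2\log\tanh\frac t4 .
\end{equation}
Near the Regge point we write $t=i\pi+u$, and then
\begin{equation}\label{phi}
t'=-i\pi+i\varphi(u),\qquad \varphi(u)=4\arctan\tanh\frac u4=u+O(u^3).
\end{equation}

Blocks are Legendre functions of degree $\la-\frac12$, and hence Abel transforms of exponentials:
\begin{equation}\label{Q}
z^pG_\D=\frac{2\Gamma(2\D)}{\Gamma(\D)^2}\,Q_\la(t),\qquad Q_\la(t)=\int_t^{\infty}\frac{e^{-\la s}\,ds}{\sqrt{2\cosh s-2\cosh t}} .
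\end{equation}
The path is $s=t+v$ with $v>0$, and the root behaves as $e^{s/2}$ at infinity. Abel's inversion formula reads
\begin{equation}\label{A}
\cA Q_\la=e^{-\la t},\qquad \cA g(t):=-\frac2\pi\int_t^\infty\frac{\sinh t\;g'(s)\,ds}{\sqrt{2\cosh s-2\cosh t}} .
\end{equation}
On the path, $2\cosh s-2\cosh t=4\sinh(v/2)\sinh(t+v/2)$. For $\Re t>0$ this gives $Q_\la(t\pm i\pi)=e^{\mp i\pi\D}Q_\la(t)$, and also $|Q_\la(t)|\le Q_\la(\Re t)$ when $\D>0$.

Let $\Omega$ be the union of the discs of radius $\epsilon\,d(t)$ around points $t\in\Sigma$, for a small fixed $\epsilon$. On $\Omega$ we have $|\sinh(t+v/2)|\ge c\,e^{\Re t+v/2}\min(1,d(t)+v)$. Estimating and differentiating under the integrals gives
\begin{gather}
|Q_\la(t)|\le C\,|e^{-(\la+1/2)t}|\,\log(2/d(t))\qquad(t\in\Omega,\ \Re\la\ge0),\label{Qb}\\
\|\cA g\|_{a,b-\frac12,m}\le C\|g\|_{a,b,m+1},\qquad \|\cA^{-1}L\|_{a,b,m}\le C\|L\|_{a,b-\frac12,m}\qquad(a,b>0).\label{Ab}
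\end{gather}

\section{An exact S-matrix}

In this section we prove Theorem \ref{dich}. Fix any solution and any $0<\delta<\min(2,2\D_0)$.

\subsection{Construction}

The correlator is $g=1+\sum b_nQ_{\la_n}$, with $b_n=2a_n\Gamma(2\D_n)/\Gamma(\D_n)^2$, and it obeys $g=Jg$. For real $t\to0$ crossing gives $g=O(t^{-2p})$. Since almost all $b_n$ are positive, $g$ is holomorphic for $\Re t>0$. Uniformly in $\Im t$, it is $O((\Re t)^{-2p})$ for $\Re t\le1$ and $1+O(e^{-\D_0\Re t})$ for $\Re t\ge1$.

Now $\Re t'>0$ whenever $|\Im t|<\pi$. So \eqref{J} continues $g$ to that whole strip, cut along $(-\infty,0]$. The continuation has three properties.
\begin{itemize}
\item It is bounded as $\Re t\to-\infty$ in closed substrips of $0<|\Im t|<\pi$, because there $\Re t'\asymp e^{\Re t/2}$.
\item As $t\to0$ with $|\arg t|<\pi$,
\begin{equation}\label{g0}
g=(t/2)^{-2p}\Big[1+\sum_{\D_n<1}a_n(t/2)^{2\D_n}+O(t^2)\Big].
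\end{equation}
\item The function $\tilde g(u)=e^{i\pi p/2}g(i\pi+u)$ is holomorphic and $O(|u|^{-2p})$ near $u=0$ in closed subsectors of $-\pi<\arg u<\pi/2$. Crossing and reality give $\tilde g(u)=\cosh^{-2p}(u/2)\,\overline{\tilde g(-i\overline{\varphi(u)})}$, and hence
\begin{equation}\label{gsym}
\tilde g(u)=\overline{\tilde g(-i\bar u)}+O(|u|^{2-2p}).
\end{equation}
\end{itemize}
By \eqref{A}, the series $L(t)=\sum b_ne^{-\la_nt}=\cA g$ also continues to the strips $0<|\Im t|<\pi$. It is $O(e^{|\Re t|})$ along horizontal lines.

For $\Re\la>1$ and $t_0>0$ define
\begin{equation}\label{U}
U_\pm(\la)=\int_{-\infty}^{t_0}e^{\la t}L(t)\,dt+\sum_n b_n\frac{e^{(\la-\la_n)t_0}}{\la_n-\la},
\end{equation}
where the path runs in the strip $0<\pm\Im t<\pi$. These functions do not depend on $t_0$. They are meromorphic with poles at the $\la_n$, and they are complex conjugates for real $\la$. Their difference is a Hankel integral around the cut and has no poles. We set
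\begin{equation}
D=\frac{U_--U_+}{2\pi i},\qquad S=e^{-i\pi(\D-p)}\,\frac{U_+}{U_-} .
\end{equation}
Thus $D$ is real and $|S|=1$ on the real axis. The following is proved in Appendix A.

\begin{lemma}\label{asym}
We have $L=O(|t|^{-2p})$ as $t\to0$ with $|\arg t|\le7\pi/8$. For every $\delta_0<2$ and $|\theta|\le\pi/3$,
\begin{equation}\label{Dasym}
D=\frac{4\la^{2p-1}}{\Gamma(p)^2}\Big[1+\sum_{\D_n<1}\frac{a_n\Gamma(p)^2}{\Gamma(p-\D_n)^2}\la^{-2\D_n}+O(r^{-\delta_0})\Big].
\end{equation}
For $|\theta-\pi/4|\le\pi/16$ we have $U_+=2\pi i\,e^{i\pi(\D-p)}\la^{2p-1}B(\la)$, where $B$ is bounded and $B(\la)=\overline{B(i\bar\la)}+O(r^{-\delta_0})$.
\end{lemma}

In the last sector $U_+$ is exponentially small, so that
\begin{equation}\label{Ssym}
S=\frac{\la^{2p-1}B}{D}+O(e^{-cr}),\qquad S(\la)=\overline{S(i\bar\la)}+O(r^{-\delta}).
\end{equation}
In terms of $s=\la^2$, the second relation is S-matrix crossing up to a small error.

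\subsection{Unitarity}

We work in the sector $\Lambda=\{r\ge R,\ 0\le\theta\le5\pi/16\}$ with $R$ large. Put
\begin{equation}
W=\frac{U_++U_-}{2\pi D}=i+\frac{U_+}{\pi D},\qquad\text{so that}\qquad \frac{U_+}{U_-}=\frac{W-i}{W+i} .
\end{equation}

Take $t_0=1/r$ in \eqref{U}, with a path that comes in along $\arg t=7\pi/8$. By Lemma \ref{asym} the integral is $O(r^{2p-1})$, and $\sum|b_n|e^{-\la_n/r}=O(r^{2p})$. So the terms with $\la_n\notin[r/2,2r]$ also add up to $O(r^{2p-1})$. For the others, \eqref{Dasym} and Cauchy's estimate give
\[
\frac{e^{(\la-\la_n)/r}}{D(\la)}=\frac1{D(\la_n)}+O(|\la-\la_n|\,r^{-2p}).
\]
Therefore
\begin{equation}
W=\frac1\pi\sum_{r/2\le\la_n\le2r}\frac{b_n/D(\la_n)}{\la_n-\la}+O(1).
\end{equation}

The weights in this sum are positive, so $\Im W$ is bounded below in $\Lambda$. Its lower limit is nonnegative at every real boundary point, and it tends to $1$ on the upper ray. The minimum principle gives $\Im W\ge-C\Re(1/\la)$. After increasing $R$, the ratio $U_+/U_-$ is therefore holomorphic and bounded on $\Lambda$, including at the $\la_n$. So $S$ has exponential type and is bounded on both rays. By PL it is bounded on $\Lambda$.

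We now sharpen this bound. Choose $\pi/4<\theta_0<\min(5\pi/16,\pi/2\delta)$ and let $h=r^{-\delta}\cos\delta(\theta-\theta_0)$. This is positive and harmonic on $\Lambda$, and it is larger at $\theta=5\pi/16$ than at $\theta=3\pi/16$. For $\varepsilon>0$ the subharmonic function $|S|-Kh-\varepsilon\log r$ attains its maximum on $\partial\Lambda$. If $K$ is large, \eqref{Ssym} shows that each point of the upper ray is beaten by its mirror point $i\bar\la$. On the rest of the boundary the function is at most $1$. Letting $\varepsilon\to0$ gives $|S|\le1+Cr^{-\delta}$.

Since $\log|S|$ vanishes on the real axis, a second application of the maximum principle gives $\log|S|\le Cr^{-\delta}\sin\delta\theta$. By the Cauchy--Riemann equations,
\begin{equation}\label{mono}
\frac{d}{d\la}\arg S(\la)\ge-C\la^{-1-\delta}\qquad(\la\text{ real}).
\end{equation}
So the phase of $S$ is increasing up to an integrable error.

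\subsection{Quantization of the spectrum}

The ratio $U_+/U_-$ equals $1$ exactly at the poles of $W$. Expanding around a pole, we find that the high energy spectrum is the full solution set of the first of the following equations, with coefficients given by the second:
\begin{equation}\label{BY}
e^{i\pi(\D-p)}S(\la)=1,\qquad b_n=\frac{2D(\la_n)}{1+\frac1\pi\partial_\la\arg S(\la_n)} .
\end{equation}
By \eqref{mono} the total phase in the first equation is increasing. Hence
\begin{equation}\label{Lev}
N(\D)=\frac\D2+\frac{\arg S(\la)}{2\pi}+O(1).
\end{equation}
With \eqref{mono} this proves the inequality in Theorem \ref{dich}. It also follows from \eqref{mono} that $\arg S$ has a limit, finite or $+\infty$. The infinite case is the first alternative of the theorem.

Suppose the limit is finite. By Lindel\"of's theorem the bounded function $S$ has the same limit uniformly in $0\le\theta\le\pi/4$. On the diagonal $\theta=\pi/4$, \eqref{Ssym} forces this limit to be real. So it equals $(-1)^\kappa$ for an integer $\kappa$.

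For large $r$ the function $\psi=\log[(-1)^\kappa S]$ is holomorphic and tends to zero. It is imaginary on the real axis, so $\Im\psi$ extends evenly to a harmonic function on $|\theta|\le\pi/4$. On both edges $\Im\psi=O(r^{-\delta})$, by \eqref{Ssym}. Since $\delta<2$, we may compare with $r^{-\delta}\cos\delta\theta$. This gives $\Im\psi=O(r^{-\delta})$ throughout, and then $\partial_\la\Im\psi=O(r^{-1-\delta})$ on the real axis.

After an even shift of $\kappa$, \eqref{BY} says that $\gamma_n=-\Im\psi(\la_n)/\pi$. The free value of $b_n$ is $8\la_n^{2p-1}\Gamma(p)^{-2}[1+O(\la_n^{-2})]$. So \eqref{BY} and \eqref{Dasym} give \eqref{AF}.

Finally let $\D_0<1$ and $c_*=a_0\Gamma(p)^2/\Gamma(p-\D_0)^2$. On the diagonal, Lemma \ref{asym} and \eqref{Ssym} give
\[
\Im\psi=c_*\sin(\pi\D_0/2)\,r^{-2\D_0}+O(r^{-\delta'})
\]
for some $\delta'\in(2\D_0,2)$. Subtract the harmonic function $c_*\tan(\pi\D_0/2)\,r^{-2\D_0}\cos(2\D_0\theta)$ and repeat the comparison. The result is \eqref{lead}, and Theorem \ref{dich} is proved.

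\section{Zeros of functionals}

We turn to Theorem \ref{zeros}. The plan is to show that too many zeros make $\omega$ decay exponentially, and that this in turn makes it vanish.

\subsection{Crossing at large $\D$}

By taking real and imaginary parts we may assume that $\omega(\D)$ is real for real $\D$. Extend $\omega$ to all of $\cH$ by $\omega[g]:=\omega[g-Jg]$, so that $\omega[Jg]=-\omega[g]$. Define
\begin{equation}
\hat\omega(\la)=\omega[Q_\la],\qquad f(\la)=e^{i\pi\la}\hat\omega(\la).
\end{equation}
From \eqref{Qb} and Cauchy's estimate on discs of radius $c\,d(t)/r$,
\begin{equation}\label{growth}
|\hat\omega(\la)|\le Cr^me^{\pi|\Im\la|}\qquad(\Re\la\ge p+1).
\end{equation}

Crossing makes $|f|$ almost symmetric about the diagonal. We need this with an error that stays useful when $f$ is very small. The proof is in Appendix B.

\begin{lemma}\label{local}
For $\theta=\pi/8$ and every integer $3\le M\le cr$,
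\begin{equation}
|f(i\bar\la)|\le\Big(1+\frac C{M^2}\Big)\max_{|\mu-\la|\le Cr^{1/3}M^{2/3}}|f(\mu)|+Ce^{-cM}.
\end{equation}
\end{lemma}

\subsection{Too many zeros force exponential decay}

We count zeros in the variable $\la$ and ignore those below $p+2$. First we thin them out. Go through them in increasing order, and keep a zero at $x$ if at most $x+\log x$ have been kept so far. Call the kept zeros $x_j$ and their counting function $x+\ell(x)$. Then $\ell(x)\le\log x+1$ for $x\ge1$.

Also $\ell(x)\to+\infty$. This is clear if only finitely many zeros are dropped. Otherwise let $y\le x$ be the last dropped zero. The second hypothesis gives $\ell(x)\ge\log y-C$, and $y\to\infty$ with $x$.

Form the product $\Pi(\la)=\prod_j(1-\la^4/x_j^4)$. For $0<\theta<\pi/2$, integration by parts gives
\begin{equation}
\Pi=e^{\pi(1-i)\la+Y(\la)},\qquad Y(\la)=\int_0^\infty\frac{4\,\ell(x)}{1-x^4/\la^4}\,\frac{dx}x .
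\end{equation}
We have $Y(i\bar\la)=\overline{Y(\la)}$. In closed subsectors $Y=O(\log^2r)$ and $Y'=O(r^{-1}\log r)$. For $\pi/8\le\theta\le3\pi/8$ the kernel $(1-x^4/\la^4)^{-1}$ has positive real part, which exceeds $\frac12$ when $x\le r/2$. Hence $\Re Y/\log r\to+\infty$ in that sector.

Now consider
\begin{equation}
V=e^{\pi\la}\,\hat\omega/\Pi .
\end{equation}
It is holomorphic for $\Re\la\ge p+1$ and real on the real axis. In the first quadrant it equals $fe^{-Y}$. So it decays faster than any power on the rays $\theta=\pm3\pi/8$. Since $\Pi$ has order one, the minimum modulus theorem gives $|V|\le\exp r^{5/4}$ on a sequence of arcs going to infinity. As $5/4<4/3$, PL shows that $V$ decays faster than any power on all of $|\theta|\le3\pi/8$.

To make this quantitative, fix a large constant $K$, and for integers $k\ge1$ define
\begin{equation}
w(\la)=\la^k\exp\big[k\,(k/\la)^{1/4}\big],\qquad \mathcal M_k=\max_{r\ge Kk,\ |\theta|\le3\pi/8}|wV| .
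\end{equation}
We claim that $\mathcal M_k\le(Ck)^k$. If the maximum is attained at $r\le2Kk$, this holds because $V$ is bounded. Otherwise, by the maximum principle and reality, it is attained at a point $i\bar\la$ with $\theta=\pi/8$ and $x:=k/r\le1/(2K)$.

Apply Lemma \ref{local} with $M=\lceil\sqrt{kr}\,\rceil$. The disc has radius $O(rx^{1/3})$ and lies in the region that defines $\mathcal M_k$. Moving from $\la$ to $i\bar\la$ leaves $\Re Y$ unchanged and lowers $\log|w|$ by $c_1kx^{1/4}$, where $c_1=\cos\frac\pi{32}-\cos\frac{3\pi}{32}>0$. Across the disc, $\log|w|$ and $\Re Y$ vary by $O(x^{1/3}(k+\log r))$. Thus
\begin{equation}
\mathcal M_k\le\exp\Big[-c_1kx^{1/4}+Cx^{1/3}(k+\log r)+\frac{Cx}{k^2}\Big]\mathcal M_k+C(er)^ke^{-c\sqrt{kr}} .
\end{equation}
Since $\log r\le k(1+\log\frac1x)$, the exponent in brackets is at most $-\frac12c_1kx^{1/4}\le-c/r$ once $K$ is large. Therefore
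\[
\mathcal M_k\le Ce^k\sup_r\,r^{k+1}e^{-c\sqrt{kr}}\le(Ck)^k ,
\]
as claimed.

As $|w|\ge r^k$, we get $|V|\le(Ck/r)^k$ for $r\ge Kk$. Taking $k$ to be a small multiple of $r$ gives $|V|\le Ce^{-cr}$. On a ray of small angle $\theta>0$, the action $|\hat\omega|=|V|e^{\Re Y+\pi r\sin\theta}$ then decays exponentially. By PL it does so in a thin sector around the real axis. In particular, for some $c_2>0$,
\begin{equation}\label{exp}
|\hat\omega(\la)|+|\hat\omega'(\la)|\le Ce^{-c_2\la}\qquad(\la\ge p-\tfrac12).
\end{equation}

\subsection{Exponential decay forces vanishing}

Let $\Re\la=p+1$ and $q=JQ_\la$, so that $\hat\omega(\la)=-\omega[q]$. We will evaluate this by expanding $q$ in direct channel blocks.

A crossed block has a logarithm at $z=0$. Thus $q=e^{-pt}[t\,q_1(e^{-t})+q_2(e^{-t})]$, with $q_1,q_2$ holomorphic in the unit disc. By \eqref{A} it follows that
\begin{equation}
L:=\cA q=\sum_{n\ge0}(c_n+\tilde c_nt)\,e^{-\mu_nt}\qquad(\Re t>0),\qquad \mu_n:=p-\tfrac12+n .
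\end{equation}

Take $\Re t=c_2/4$ and $|\Im t|\le2\pi$. Then $t'$ stays in a compact subset of $|\Im t'|<\pi$ that avoids $0$, and $|\arg t'|\le\pi$. So \eqref{Q} gives $|q|\le Ce^{\tau|\la|}$ with some $\tau<\pi$. This range of $t$ covers two periods, so the same bound holds for $q_1$ and $q_2$ on the corresponding circle, and then inside it. Inserting this in \eqref{A} and applying Cauchy's estimate on $\Re t=c_2/2$ gives
\begin{equation}\label{cn}
|c_n|+|\tilde c_n|\le Ce^{c_2n/2}e^{\tau|\la|}.
\end{equation}

For $\varepsilon>0$ let
\begin{equation}
q_\varepsilon=\cA^{-1}[L(\cdot+\varepsilon)]=\sum_ne^{-\varepsilon\mu_n}\big[(c_n+\varepsilon\tilde c_n)Q_{\mu_n}-\tilde c_n\partial_\mu Q_{\mu_n}\big].
\end{equation}
This series converges in $\cH$, because $c_n,\tilde c_n$ grow subexponentially at fixed $\la$ and the norms of the blocks grow polynomially.

The function $q$ has at worst logarithmic growth at $t=0,\pm i\pi$, and $\|q\|_{a,b,j}<\infty$ for all $a>0$, $b<p$ and $j$. By \eqref{Ab} the same holds for $L$, with $b-\frac12$ in place of $b$. Taking $a<2p-2\eta$, the mean value theorem gives $\|L(\cdot+\varepsilon)-L\|_{2p-2\eta,\eta-\frac12,m}\to0$. Hence $q_\varepsilon\to q$ in $\cH$, again by \eqref{Ab}. Acting with $\omega$ and using \eqref{exp} and \eqref{cn}, we find
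\begin{equation}
|\hat\omega(\la)|\le Ce^{\tau|\la|}\qquad\text{on }\Re\la=p+1,\quad\text{with }\tau<\pi .
\end{equation}

Suppose $\hat\omega\not\equiv0$. It has exponential type by \eqref{growth}, so Carleman's formula \cite{Boas} bounds its real zeros:
\begin{equation}
\sum_{x_j<R}\Big(\frac1{x_j}-\frac{x_j}{R^2}\Big)\le\frac\tau\pi\log R+O(1).
\end{equation}
The counting function of the $x_j$ is at least $x-C$, so the left side is at least $\log R-C$. This contradiction proves Theorem \ref{zeros}.

\section{Application to bootstrap bounds}

So far the functional has been part of the definition. We now show that optimization supplies one.

Fix dimensions $\hat\D_1,\dots,\hat\D_K>0$ and a gap $\D_g>0$. Let $\mathcal K(\D_g)\subset\mathbb R^K$ be the set of $\hat a$ for which
\begin{equation}\label{prob}
F_0+\sum_i\hat a_iF_{\hat\D_i}+\int_{[\D_g,\infty)}F_\D\,d\sigma(\D)=0
\end{equation}
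holds for some positive measure $\sigma$ with convergent OPE on $(0,1)$. Continuous spectra are allowed.

\defbox{Optimal solution}{A solution of \eqref{prob} is \emph{optimal} if (i) $\hat a$ lies on the boundary of $\mathcal K(\D_g)$, or (ii) $\hat a\notin\mathcal K(\D')$ for every $\D'>\D_g$.}

Case (i) contains OPE maximization, and case (ii) is gap maximization.

\begin{theorem}\label{opt}
Every optimal solution has a functional with $\omega(\D)\not\equiv0$ that is nonnegative for $\D\ge\D_g$ and vanishes on the support of $\sigma$. The solution is therefore discrete and extremal, and it satisfies Theorem \ref{main}.
\end{theorem}

\begin{proof}
Take $m=2$, and $\eta$ smaller than $\D_g$ and all $\hat\D_i$. We first show that every real antisymmetric $F\in\cH$ has an expansion on $(0,1)$ of the form
\begin{equation}\label{rep}
F=\sum_{n\ge0}c_nF_{p+n},\qquad |c_n|\le C\|F\|\,a^{\tt gff}_{p+n}.
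\end{equation}
This is a quantitative version of the single-zero expansions of \cite{P,GPS}.

For $\Re z<\frac12$ let
\[
H(z)=\frac1{2\pi i}\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{F(x)\,dx}{x-z}.
\]
Bending the contour onto the rays $\frac34+e^{\pm i\pi/4}\mathbb R_+$ shows that $|H^{(j)}|\le C\|F\|(1+|z|)^{-\eta-j}$ for $\Re z\le\frac12$. The jump across the contour and the antisymmetry of $F$ give $H(z)=F(z)+H(1-z)$. This continues $H$ to $\mathbb C\setminus[1,\infty)$, with $\|H\|\le C\|F\|$.

It follows that $L=\cA(z^pH)$ has an expansion $\sum\hat b_ne^{-\mu_nt}$ for $\Re t>0$. By \eqref{Ab}, $|L'|\le C\|F\|\,d^{\,2\eta-2p-1}$ for $\Re t\le1$. Reading off the Fourier coefficients of $L'$ on $\Re t=1/n$ gives $|\hat b_n|\le C\|F\|\,n^{2p-1-2\eta}$ for $n\ge1$, and $|\hat b_0|\le C\|F\|$ directly. The free values grow as $n^{2p-1}$, so applying $\cA^{-1}$ proves \eqref{rep}.

Let $X$ be the real span of $F_0$ and the real antisymmetric elements of $\cH$. Let $E\subset X$ be the finite-dimensional span of $F_0$, the $F_{\hat\D_i}$, and the $F_{p+n}$ with $p+n\le\D_g$. Let $\mathcal C\subset X$ be the cone of elements $\int F_\D\,d\sigma'$ with $\sigma'\ge0$. In case (i) we require $\sigma'$ to be supported in $[\D_g,\infty)$, and in case (ii) in $[\D',\infty)$ for some $\D'>\D_g$.

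The sum of the free boson and the free fermion gives $2F_0+\sum_na^{\tt gff}_{p+n}F_{p+n}=0$. Add $C\|F\|$ times this relation to \eqref{rep}. All coefficients become nonnegative, so
\begin{equation}\label{EC}
F\in e+\mathcal C\quad\text{for some }e\in E\text{ of size at most }C\|F\| .
\end{equation}
In particular $X=E+\mathcal C$.

Put $e_*=-F_0-\sum\hat a_iF_{\hat\D_i}=\int F_\D\,d\sigma$. By optimality, $e_*$ is not an interior point of $E\cap\mathcal C$ in $E$. So there is a nonzero linear form on $E$ that is nonnegative on $E\cap\mathcal C$ and nonpositive at $e_*$. The M.~Riesz extension theorem \cite{Akh} says that, because $X=E+\mathcal C$, it extends to a linear form $\omega$ on $X$ that is nonnegative on $\mathcal C$. Applying \eqref{EC} to $\pm F$ shows that $\omega$ is bounded. So it is a functional, and $\omega(\D)\ge0$ for $\D\ge\D_g$.

For $R>\D_g$, the part of $e_*$ with $\D>R$ lies in $\mathcal C$. Hence
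\begin{equation}
0\ge\omega[e_*]\ge\int_{[\D_g,R]}\omega(\D)\,d\sigma\ge0 .
\end{equation}
So $\omega[e_*]=0$, and $\omega(\D)$ vanishes on the support of $\sigma$.

If $\omega(\D)$ vanished for all $\D>\eta$, then $\omega[e_*]=0$ would give $\omega[F_0]=0$, and $\omega$ would vanish on $E$. Thus $\omega(\D)$ is a nonzero analytic function. Its zeros are discrete, and those above $\D_g$ are at least double, by positivity.
\end{proof}

Her\v cek and Levine \cite{HL} prove that, given the data below a gap $\D_*\ge\sqrt2\D_\phi$, the coefficient $a_{\D_*}$ attains its maximum whenever the problem is feasible. With only the identity below the gap, the free fermion makes it feasible for $\D_*\le2\D_\phi+1$. This is the OPE maximization, or $\Phi^4$, family of \cite{PZ,GPS}. By Theorem \ref{opt} every member of it obeys \eqref{AF}, at any coupling.

\section{Discussion}

We have shown that extremality alone drives a unitary 1d correlator to a generalized free field. This establishes the UV behaviour on which the hybrid bootstrap relies. By \eqref{Lev}, the excess of operators over a free tower is the phase of an S-matrix, as in Levinson's theorem. For extremal solutions that phase is finite, just as it is for a finite product of CDD factors.

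Three points remain open.
\begin{itemize}
\item The conjecture in \cite{GPS} also predicts the offset $\kappa$, and with it the choice between boson and fermion, from the type of the basis. We prove that $\kappa$ is an integer but do not derive that rule.
\item Our argument uses positivity of the high energy coefficients. It says nothing about solutions with infinitely many negative ones.
\item For $\D_0>1$ we obtain every decay exponent below the expected $n^{-2}$, but not the endpoint itself.
\end{itemize}

\appendix

\section{Asymptotics of the contour integrals}

We prove Lemma \ref{asym}. Let $G$ stand either for $g$ in the sector $|\arg u|\le7\pi/8$, or for $\tilde g$ in the sector $|\arg u+\pi/4|\le5\pi/8$. In both cases $G'=O(|u|^{-2p-1})$. Put $a=\delta_0-2p<2$. By increasing $\delta_0$ slightly we may assume $a\neq1$. We write $\simeq$ for equality up to $\mathrm{const}\cdot u+O(|u|^a)$.

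Fix a small $u_0$ on the central ray of the sector. Deform the path in $\cA G(u)$ to go radially from $u$ to $2u$, along a circle to the central ray, and then out through $u_0$. On this path $|v^2-u^2|\ge c|v||v-u|$. The part beyond $u_0$ is odd and holomorphic in $u$, so it is $\simeq0$.

For any holomorphic $h=O(|v|^{a-1})$,
\begin{equation}\label{sub}
u\int_u^{u_0}\frac{h(v)\,dv}{\sqrt{v^2-u^2}}\simeq0 .
\end{equation}
For $a<1$ this is a direct estimate. For $a>1$, subtract $u\int_0^{u_0}h\,dv/v$, and use that the kernels differ by $O(|u|^2|v|^{-3})$ for $|v|\ge2|u|$.

The kernel in \eqref{A} equals $u/\sqrt{v^2-u^2}$ times $\chi(v)+O(u^2)$, where $\chi(v)=v/(2\sinh\frac v2)=1+O(v^2)$. The $O(u^2)$ term contributes $O(|u|^{2-2p})$, and \eqref{sub} applies to $(\chi-1)G'$. So
\begin{equation}
\cA G\simeq\cA_0G:=-\frac{2u}\pi\int_u^{u_0}\frac{G'(v)\,dv}{\sqrt{v^2-u^2}}=O(|u|^{-2p}).
\end{equation}
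This proves the first claim of the lemma.

Next we integrate against $e^{\la u}$. The contour comes in along one edge of the sector, circles at radius $1/r$, and leaves along the other edge. In the stated ranges of $\theta$ we have $\Re(\la u)\le-cr|u|$ on both edges. A term $\simeq0$ then contributes $O(r^{-a-1})=O(r^{2p-1-\delta_0})$. The parts of the contour away from $u=0$ are exponentially small.

\paragraph{The density.} For $G=(u/2)^{-2q}$ with $q>-1$, a beta integral, continued in $q$, gives
\[
\cA_0G\simeq\frac{2\Gamma(q+1/2)}{\sqrt\pi\,\Gamma(q)}\,(u/2)^{-2q}.
\]
At $q=-\frac12$ the right side is replaced by $\frac1\pi u\log u$. In all cases Hankel's formula turns this into $4\la^{2q-1}/\Gamma(q)^2$. Applying it to \eqref{g0}, with \eqref{sub} for the remainder, gives \eqref{Dasym}.

\paragraph{The Regge contribution.} For $|\theta-\pi/4|\le\pi/16$, send $t_0$ in \eqref{U} to infinity along $i\pi+e^{3\pi i/8}\mathbb R_+$. The sum tends to zero. What remains of $U_+$ is a contour of the above kind around $t=i\pi$, where $L(i\pi+u)=ie^{-i\pi p/2}\cA\tilde g(u)$. So $U_+$ has the stated form, with
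\begin{equation}
B=e^{i\pi p/2}\la^{1-2p}\,\hat B,\qquad \hat B=\frac1{2\pi i}\int e^{\la u}\,\cA\tilde g(u)\,du=O(r^{2p-1}).
\end{equation}

The operator $\cA_0$ commutes with the reflection $G(u)\mapsto\overline{G(-i\bar u)}$. By \eqref{gsym} and \eqref{sub}, $\cA\tilde g$ is therefore invariant under this reflection up to terms $\simeq0$. The substitution $u\to-i\bar u$ preserves the contour near $u=0$ and reverses its orientation. It gives $\overline{\hat B(i\bar\la)}=i\hat B(\la)+O(r^{2p-1-\delta_0})$, which is the stated symmetry of $B$.

\section{The crossed block near the Regge point}

We prove Lemma \ref{local}. Let $\theta=\pi/8$ and $u=t-i\pi$. On $\Omega$ consider the functions $Q_\mu(u)=e^{i\pi(\mu+1/2)}Q_\mu(t)$ and
\begin{equation}
q=e^{i\pi p}\sinh^{-2p}(t/2)\,Q_{-i\la}(t'+i\pi).
\end{equation}
Then $\omega[Q_\mu(u)]=if(\mu)$. By crossing and reality, $|\omega[q]|=|f(i\bar\la)|$. We will approximate $q$ by a combination of the $Q_\mu(u)$ with $\mu$ close to $\la$.

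For small $u$, substitute $s=i\varphi(v)$ in \eqref{Q}. Using $\varphi'(v)=\cos(\varphi(v)/2)=1/\cosh(v/2)$ we get, with $y=\sinh^2(u/2)$,
\begin{equation}\label{qint}
q=A(y)\int_u\frac{E(v)\,e^{-\la v}\,dv}{\sqrt{2\cosh v-2\cosh u}},\qquad A(y)=(1+y)^{\frac12-p},\quad E(v)=e^{\la(v-\varphi(v))}.
\end{equation}
This holds for the part of the path near the Regge point.

Let $A_i$ and $E_j$ be the Taylor coefficients of $A$ and $E$. Then $A_0=E_0=1$, $E_1=E_2=0$ and $|A_i|\le C^i$. Since $|E(v)|\le e^{Cr|v|^3}$ for $|v|\le1$, Cauchy's estimate at radius $(j/r)^{1/3}$ gives $|E_j|\le(Cr/j)^{j/3}$ for $j\le r$.

\paragraph{The approximating operator.} Inserting $v^j$ under the integral for $Q_\mu(u)$ amounts to applying $(-\partial_\mu)^j$. By the Legendre recurrence, multiplying $Q_\mu(u)$ by $y$ amounts to applying
\[
\mathcal Dh(\mu)=\frac{h(\mu+1)-2h(\mu)+h(\mu-1)}4+\frac{h(\mu+1)-h(\mu-1)}{8\mu}.
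\]
So we define
\begin{equation}
Ph=\sum_{i,j\le M}A_iE_j\,(-\partial_\mu)^j\mathcal D^ih\,\Big|_{\mu=\la}.
\end{equation}

Let $\varrho=C_0r^{1/3}M^{2/3}$, with $C_0$ a large constant. For $M\le cr$ we have $4M\le\varrho\le\epsilon r$. Suppose $|h|\le1$ on the disc $|\mu-\la|\le\varrho$.

For $2\le l\le|\mu|$, the value $|\mathcal Dh(\mu)|$ is at most $C/l^2$ times the maximum of $|h|$ within distance $l$. Iterating with $l=\varrho/2i$ gives $|\mathcal D^ih|\le(Ci/\varrho)^{2i}$ on the disc of half the radius. The derivatives then cost a factor $j!(2/\varrho)^j$. For large $C_0$,
\[
|A_i|(Ci/\varrho)^{2i}\le2^{-i}(i/M)^2\quad(i\ge1),\qquad |E_j|\,j!\,(2/\varrho)^j\le2^{-j}(j/M)^2\quad(j\ge3).
\]
Summing, we obtain
\begin{equation}\label{Pb}
|Ph|\le(1+C/M^2)\max_{|\mu-\la|\le\varrho}|h(\mu)| .
\end{equation}

\paragraph{The remainder.} It remains to show that $\|q-PQ_\mu(u)\|\le Ce^{-cM}$. By Cauchy's estimate it suffices to bound the difference on $\Omega$ by $Ce^{-cM}d^{\,2\eta-2p}e^{-\eta\Re t}$.

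On $\Omega$, up to angles $O(\epsilon)$, we have $\arg u\in[-\pi/2,0]$ and $\arg(t'+i\pi)\in[0,\pi/2]$. Hence, for $\mu$ in the disc,
\[
\Re(\mu u)\ge cr|u|,\qquad \Re[-i\la(t'+i\pi)]\ge cr|t'+i\pi| .
\]
For $|u|\ge M/r$, \eqref{Qb} gives the required bound separately for $q$ and for each $Q_\mu(u)$. By \eqref{Pb} it then holds for $PQ_\mu(u)$.

For $|u|<M/r$, run the integrals radially in $v$ out to $|v|=2M/r$. From there, continue horizontally in the original integration variable of \eqref{Q}. These tails are $O(e^{-cM})$ for $q$ and for each $Q_\mu(u)$. By the Cauchy estimates that gave \eqref{Pb}, the same is true of the tail of $PQ_\mu(u)$.

On the radial segment, $PQ_\mu(u)$ is \eqref{qint} with $A$ and $E$ replaced by their Taylor polynomials of degree $M$. For $M/r$ small, the error in $A$ is $O(2^{-M})$. The error in $E$ is at most $Ce^{CM}[2(M/r)^{2/3}]^M=O(2^{-M})$, by Cauchy's estimate at radius $(M/r)^{1/3}$. On the segment both $e^{-\la v}$ and $E(v)e^{-\la v}$ have modulus at most $1$. So the two integrals differ by $O(2^{-M}\log(2/|u|))$, as required.

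Acting with $\omega$ now gives $|f(i\bar\la)|\le|Pf|+Ce^{-cM}$, and \eqref{Pb} completes the proof.

\end{document}
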